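\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
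\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}

\begin{document}

\title{Diophantine Analysis and weighted orbital integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\cong G_\gamma\backslash G$ be the conjugacy class of a semisimple element $\gamma$ of a simply connected semisimple group $G$ over a number field. For elliptic regular $\gamma$, and under an equidistribution hypothesis, Y.~Lee expressed the number of integral points of bounded norm on $X$ asymptotically as a sum of $\kappa$-orbital integrals. For norms coming from representations of the simple factors of $G$, we remove the hypothesis and extend the formula to every semisimple $\gamma$. When $\gamma$ is not elliptic, the orbital integrals are replaced by Arthur's weighted orbital integrals. We show by examples that a restriction on the norm is necessary.

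As applications, we prove that the growth exponent of a regular class is half that of the group, and we count integral symplectic matrices with a given squarefree characteristic polynomial.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $G$ be a simply connected semisimple group over a number field $k$, and suppose that $G'(k_\infty)$ is noncompact for every $k$-simple factor $G'$ of $G$. Let $\gamma\in G(k)$ be semisimple. Its centralizer $G_\gamma$ is connected and reductive, and its conjugacy class $X\cong G_\gamma\backslash G$ is closed in $G$. A simple factor in which $\gamma$ is central contributes nothing to $X$, so we assume that there is no such factor.

Let $\iota:G(k_\infty)\to\GL(V)$ be a finite-dimensional real representation with compact kernel. We require each irreducible constituent of $\iota$ to factor through $G'(k_\infty)$ for a single $k$-simple factor $G'$; this is automatic if $G$ is $k$-simple. For any norm on $\End V$, we call
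\[
\norm{x}:=\norm{\iota(x)}
\]
a \emph{matrix norm}. An example is $\max_{v\mid\infty}\max_{i,j}|x_{ij}|_v$ for a $k$-simple group $G\subset\SL_N$.

Let $f^\infty\geq0$ be a locally constant, compactly supported function on the finite adelic points of $X$. Set
\[
f_T:=\mathbf 1_{\{\norm{x}\leq T\}}\otimes f^\infty,\qquad N(X;f_T):=\sum_{x\in X(k)}f_T(x).
\]
If $f^\infty$ is the characteristic function of $\prod_v\mathbf X(\mathcal O_{k_v})$ for a model $\mathbf X$ of $X$, then $N(X;f_T)$ counts the points of $\mathbf X(\mathcal O_k)$ of norm at most $T$.

Lee \cite[Theorem 1.1]{Lee} proved that this number is asymptotic to a sum of $\kappa$-orbital integrals under three assumptions: $\gamma$ is regular, $\gamma$ is elliptic, and $X$ has the equidistribution property \cite[(3.2)]{Lee}. In this paper we remove all three assumptions for matrix norms (Theorem \ref{intro:main}).

\subsection{Backgrounds}
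\subsubsection{\textbf{Asymptotic formula of $N(X;f_T)$}}
Suppose first that $G_\gamma$ has no nontrivial $k$-character. The equidistribution property says that each arithmetic orbit in $X(k)$ has as many points in a large ball as the volume predicts. Borovoi--Rudnick \cite{BR} and Wei--Xu \cite{WX} deduced adelic formulas from it, and Lee rewrote these in the language of the trace formula. The property holds for symmetric spaces \cite{DRS,EM,BO}. In general, Eskin, Mozes and Shah \cite{EMS} reduced it to a \emph{nonfocusing} condition on the balls. They verified this condition for $n\times n$ matrices with an irreducible characteristic polynomial; see \cite{Sha,JL,Xie} for variants and \cite{Sar} for an error term when $n=3$. For general groups, Zhang \cite{Zha20} allowed focusing and obtained the asymptotic with an implicit constant.

If $G_\gamma$ has a nontrivial $k$-character, then its arithmetic quotients have infinite volume and the prediction above has no meaning. Additional powers of $\log T$ were found in this situation by Oh--Shah \cite{OS} for $\SL_2$, by Shapira--Zheng \cite{SZ} and Zhang \cite{Zha19} for maximal tori of $\SL_n$, and by Zhang \cite[Theorem 1.11]{Zha21} for split regular elements of the Lie algebra $\mathfrak{sp}_{2n}$. The last three papers normalize translates of orbits by volumes of polytopes, and the general theorem on such translates in \cite{Zha21} is our dynamical input. For general groups, \cite{Zha24} treats a modified counting function in which each integral point carries a weight.

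\subsubsection{\textbf{Weighted orbital integrals}}
Let $M$ be the centralizer in $G$ of the maximal $k$-split torus in the center of $G_\gamma$, and let $d$ be the dimension of this torus. Thus $\gamma$ is elliptic in the Levi subgroup $M$. Arthur's weight $v_M(g)$ is the volume of a polytope in a $d$-dimensional space, and $v_M=1$ if $d=0$. The weighted orbital integral is
\[
J_M(\gamma,f)=\int_{G_\gamma(\A_k)\backslash G(\A_k)}f(g^{-1}\gamma g)\,v_M(g)\,dg .
\]
If the $G(k)$-class $\mathfrak o$ of $\gamma$ is unramified in Arthur's sense, for instance if $\gamma$ is regular, then its contribution to the geometric side of the trace formula is
\begin{equation}\label{eq:arthur}
J_{\mathfrak o}(f)=\tau(G_\gamma)J_M(\gamma,f),
\end{equation}
where $\tau$ is the Tamagawa number \cite[Theorem 11.2]{Art}. This distribution is a measure on $X(\A_k)$, so it can be evaluated at $f_T$.

\subsection{Main Result}
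\subsubsection{\textbf{An asymptotic formula in terms of weighted $\kappa$-orbital integrals}}
The weight $v_M$ defines a function on $X(\A_k)$ (Section \ref{sec:weights}). Each element $\kappa$ of the finite group $\fK:=\Br X/\Br k$ also defines a function on $X(\A_k)$, namely $\kappa(x)=\exp(2\pi i\sum_v\mathrm{inv}_v\,\kappa(x_v))$. With the Tamagawa measure $m^X$, we put
\[
J_M^\kappa(\gamma,f):=\int_{X(\A_k)}\kappa(x)f(x)v_M(x)\,dm^X(x).
\]
For elliptic regular $\gamma$ these are the $\kappa$-orbital integrals of \cite{Lee}.

\begin{theorem}[see Theorem \ref{thm:main}]\label{intro:main}
Let $\gamma$ be any semisimple element as above and let $\norm{\cdot}$ be any matrix norm. If $f^\infty$ does not vanish identically on $X(k)$, then
\begin{equation}\label{eq:main}
N(X;f_T)\ \sim\ \sum_{\kappa\in\fK}J_M^\kappa(\gamma,f_T)\ =\sum_{\gamma'\in X(k)/G(k)}\tau(G_{\gamma'})J_M(\gamma',f_T).
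\end{equation}
Otherwise all three expressions are zero.
\end{theorem}

Together with (\ref{eq:arthur}) this gives the following.

\begin{corollary}
If $\gamma$ is regular, elliptic or not, then $N(X;f_T)\sim\sum_{\mathfrak o}J_{\mathfrak o}(f_T)$, where $\mathfrak o$ runs over the $G(k)$-classes in the stable class of $\gamma$, unless both sides vanish.
\end{corollary}

\begin{remark}
Lee allows the norm attached to an arbitrary closed immersion of $X$ into affine space. In that generality the equidistribution hypothesis cannot be dropped: the formula can fail for an elliptic regular class in $\Sp_4$. Our condition on the constituents of $\iota$ cannot be dropped either. See Proposition \ref{prop:examples}.

We obtain no error term, and we do not count the non-semisimple elements which occur in the ramified terms of the trace formula.
\end{remark}

\subsubsection{\textbf{The order of growth}}
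Let $\fa_0$ be the Lie algebra of a maximal $\R$-split torus of $G(k_\infty)$, and let $\rho$ be the half sum of the positive restricted roots, counted with multiplicity. Put
\[
a_\iota:=\max\{\rho(Z)\mid Z\in\fa_0,\ \lambda(Z)\leq1\text{ for every weight $\lambda$ of $\iota$}\}.
\]
By the Cartan integration formula, the ball of radius $T$ in $G(k_\infty)$ has volume $T^{2a_\iota+o(1)}$.

\begin{theorem}[see Theorems \ref{thm:main} and \ref{thm:exponent}]\label{intro:growth}
If $f^\infty$ does not vanish identically on $X(k)$, then
\[
N(X;f_T)\sim c\,T^a(\log T)^{b+d}
\]
with $c>0$, $a\in\Q_{>0}$ and $b\in\Z_{\geq0}$. Here $T^a(\log T)^b$ is the largest order of volume growth among the $G(k_\infty)$-classes of the rational points in $\supp f^\infty$. If $\gamma$ is regular, then $a=a_\iota$.
\end{theorem}

In real rank one, the halving of the exponent goes back to Huber \cite{Hub} and Parkkonen--Paulin \cite{PP}.

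\subsubsection{\textbf{Sketch of proof}}
There are two new steps. The first is that matrix norm balls in a semisimple class are never focused (Theorem \ref{thm:nonfocusing}). If they were focused along a subgroup $L\supset G_\gamma$, rescaling would produce a matrix $\xi$ in the asymptotic cone of the class whose centralizer preserves a probability measure on $L\backslash G$. From the resolvents $(1-\Ad y)^{-1}$ on the orthogonal complement of $\mathrm{Lie}\,L$, we construct a one-parameter subgroup of this centralizer which violates Poincar\'e recurrence.

The second step shows that, away from the subgroups $L$, the normalizing factor in Zhang's theorem is asymptotic to a constant multiple of Arthur's weight (Proposition \ref{prop:period}). The passage to counting then follows \cite{DRS,EM}, and the adelic summation follows \cite{BR,WX,Lee}.

\subsection{Application}
\begin{theorem}[see Section \ref{sec:sp}]\label{intro:sp}
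Let $\chi$ be the characteristic polynomial of an element of $\Sp_{2n}(\Z)$, and suppose that $\chi$ is squarefree. Let $d$ be the number of unordered pairs of distinct monic irreducible factors of $\chi$ whose roots are inverse to each other. For any norm on $\mathrm M_{2n}(\R)$, there are $c>0$ and $b\in\Z_{\geq0}$ such that
\[
|\{x\in\Sp_{2n}(\Z)\mid \det(t-x)=\chi(t),\ \norm x\leq T\}|\sim c\,T^{\frac{n(n+1)}2}(\log T)^{b+d}.
\]
If all roots of $\chi$ are real, then $b=\frac{n(n-1)}2$.
\end{theorem}

Unlike in the theorem of Eskin--Mozes--Shah for $n\times n$ matrices, logarithms occur here even for irreducible $\chi$.
\vspace{1em}

\textbf{Organization.} Section \ref{sec:prelim} fixes the weights and the measures. We prove nonfocusing in Section \ref{sec:nonfocusing} and count the points of one arithmetic orbit in Section \ref{sec:orbit}. Section \ref{sec:main} contains the main theorem and the counterexamples. The applications are in Section \ref{sec:application}.

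\subsection{Notations}
\begin{itemize}
\item $\A_k=k_\infty\times\A_k^\infty$ is the adele ring, and $L_\infty:=L(k_\infty)$ for a $k$-group $L$.
\item $I:=G_\gamma$, and $x\cdot g:=g^{-1}xg$.
\item $\fg$ is the Lie algebra of $G_\infty$, and $B$ is its Killing form.
\item $F(T)\sim F'(T)$ means $F(T)/F'(T)\to1$ as $T\to\infty$. The constants implied by $O$, $\ll$ and $\asymp$ depend only on the data fixed in the context.
\end{itemize}

\section{Weight and Measure}\label{sec:prelim}
\subsection{Weights}\label{sec:weights}
The group $I$ contains a maximal torus of $G$, so it contains its own centralizer. Hence $I$ and $M$ have the same split center, and
\[
\fa:=\Hom(X^*(M)_k,\R)=\Hom(X^*(I)_k,\R)
\]
has dimension $d$. We give $\fa$ the measure for which $\Hom(X^*(I)_k,\Z)$ has covolume one. Define $H_M:M(\A_k)\to\fa$ by $\lambda(H_M(m))=\log|\lambda(m)|$.

Let $K\subset G(\A_k)$ be a maximal compact subgroup in good position relative to $M$, and let $\mathcal P(M)$ be the set of $k$-parabolic subgroups $P=MN_P$ with Levi factor $M$. For $g\in N_P(\A_k)mK$, put $H_P(g)=H_M(m)$. Set
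\[
\cC(g):=\text{convex hull of }\{-H_P(g)\mid P\in\mathcal P(M)\},\qquad v_M(g):=\vol\cC(g).
\]
The points $-H_P(g)$ form a positive orthogonal set \cite[Sections 11 and 17]{Art}. Consequently $v_M(g)$ is a polynomial in these points, and
\begin{equation}\label{eq:support}
\max_{Z\in\cC(g)}\lambda(Z)=-\lambda(H_P(g))\quad\text{if $\lambda\in\fa^*$ is dominant for $P$}.
\end{equation}

We have $\cC(mg)=\cC(g)-H_M(m)$. Since $M$ is a Levi subgroup, $(M\backslash G)(F)=M(F)\backslash G(F)$ for $F=k$ and $F=\A_k$. Thus $v_M$ pulls back along $X\to M\backslash G$ to a continuous function on $X(\A_k)$. For the same reason, every $G(k)$-class in $X(k)$ has a representative $\gamma'$ which is $M(\bar k)$-conjugate to $\gamma$. We always choose such representatives. They give the same $M$, the same measure on $\fa$ and the same weight as $\gamma$.

\subsection{Measures}
We use Tamagawa measures on $G(\A_k)$, $G_{\gamma'}(\A_k)$ and $X(\A_k)$, with the convergence factors of \cite[Section 2.2]{Lee}. On the orbit $\gamma'\cdot G(\A_k)$ of a rational point, $m^X$ is the quotient of the other two measures. We factor all three compatibly into archimedean and finite parts.

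Let $A_\infty$ be the identity component of the real points of the maximal $\Q$-split central torus of $\mathrm{Res}_{k/\Q}I$. We identify it with $\fa$ through $H_M$. Then $\tau(I)=\vol(A_\infty I(k)\backslash I(\A_k))$. By \cite{San,Kot} and the Hasse principle \cite[Theorem 6.6]{PR},
\begin{equation}\label{eq:tamagawa}
\tau(G)=1,\qquad \tau(I)=|\Pic I|/|\ker^1(k,I)|,
\end{equation}
where $\ker^1(k,I)$ is the set of locally trivial classes in $H^1(k,I)$. The next lemma is the usual pre-stabilization, in the form used in \cite{BR,Lee}.

\begin{lemma}\label{lem:prestab}
For a bounded measurable function $\phi$ of compact support on $X(\A_k)$,
\[
\sum_{\kappa\in\fK}\int_{X(\A_k)}\kappa\,\phi\,dm^X=\sum_{\gamma'\in X(k)/G(k)}\tau(G_{\gamma'})\int_{\gamma'\cdot G(\A_k)}\phi\,dm^X .
\]
\end{lemma}
\begin{proof}
By \cite[Proposition 2.10]{CtX}, $\fK\cong\Pic G_{\gamma'}$ for every $\gamma'\in X(k)$. By \cite[Theorem 3.2]{CtX} and the Hasse principle, the set on which every $\kappa$ equals $1$ is $X(k)\cdot G(\A_k)$. Hence the left side is $|\fK|$ times the integral of $\phi$ over this set. An orbit $\gamma'\cdot G(\A_k)$ contains exactly $|\ker^1(k,G_{\gamma'})|$ rational classes, because $\ker^1(k,G)$ is trivial. By (\ref{eq:tamagawa}), the Tamagawa numbers attached to these classes add up to $|\fK|$.
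\end{proof}

\section{Nonfocusing of norm balls}\label{sec:nonfocusing}
In this section and the next we assume $k=\Q$. This is no loss, since restriction of scalars does not change $G_\infty$, its arithmetic subgroups or the weight. Put
\[
Y:=\gamma\cdot G_\infty\cong I_\infty\backslash G_\infty,\qquad Y_T:=\{y\in Y\mid\norm y\leq T\},\qquad\cV(T):=\vol Y_T .
\]
Since $G$ is simply connected, $\iota$ is algebraic. The sets $Y_T$ are compact.

Let $\cL$ be the set of proper connected reductive $\Q$-subgroups of $G$ containing $I$. Such a group is determined by its roots relative to a maximal torus of $I$. Hence $\cL$ is finite, and each $L\in\cL$ has finite index in its normalizer. Let
\[
p_L:Y\to L_\infty\backslash G_\infty,\qquad\gamma\cdot g\mapsto L_\infty g.
\]

\subsection{Volume of balls}
Following \cite{CM}, a function is called \emph{constructible} if it is a polynomial in globally subanalytic functions and in logarithms of positive globally subanalytic functions. Semialgebraic functions are globally subanalytic. For related volume asymptotics see \cite{BO}; rescaled measures on $\End V$ were used by Maucourant \cite{Mau} for balls in the group.

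\begin{lemma}\label{lem:constructible}
Let $\phi\geq0$ be a locally bounded constructible function on $Y$ which is not almost everywhere zero. Then $\int_{Y_T}\phi\,dy\sim cT^a(\log T)^b$ with $c>0$, $a\in\Q_{\geq0}$ and $b\in\Z_{\geq0}$. The exponents do not depend on the norm on $\End V$.
\end{lemma}
\begin{proof}
Let $\nu_T$ be the image of $\phi\,dy$ under $y\mapsto\iota(y)/T$. Up to a null set, $Y$ is a finite disjoint union of semialgebraic charts in which $dy$ has a semialgebraic density. Constructible functions are stable under integration \cite[Theorem 1.3]{CM}. So $\nu_T(D)$ is constructible in $T$ for every bounded semialgebraic $D\subset\End V$. For large $T$, a constructible function of $T$ is a polynomial in $\log T$ whose coefficients are Puiseux series. Thus it is eventually zero or has an asymptotic of the stated form. This proves the lemma for a Euclidean norm, with unit ball $D_0$, say.

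For every box $D$, the ratio $\nu_T(D)/\nu_T(D_0)$ is bounded, and therefore converges. Hence $\nu_T/\nu_T(D_0)$ converges vaguely to a nonzero measure $\nu$. From $\nu_{rT}(D)=\nu_T(rD)$ we get $\nu(rD)=r^a\nu(D)$ for Borel sets $D$. So, for any norm, the unit ball has positive $\nu$-measure and the unit sphere is $\nu$-null. The general case follows.
\end{proof}

\begin{lemma}\label{lem:positive}
We have $\cV(T)\sim c_0T^a(\log T)^b$ with $a>0$.
\end{lemma}
\begin{proof}
Suppose that $a=0$. For $g\in G_\infty$ there is $C$ with $Y_{T/C}\subset Y_T\cdot g\subset Y_{CT}$, and $\cV(CT)/\cV(T)\to1$. So the normalized measures on $Y_T$ are asymptotically $G_\infty$-invariant.

Let $\fg_1$ be a noncompact simple ideal of $\fg$. For $y\in Y$, the centralizer of $y$ in $\fg_1$ is nonzero, as it contains a Cartan subalgebra. It is proper, because $\gamma$ is central in no $\Q$-simple factor. Pushing our measures forward by this map and passing to a limit, we obtain an invariant probability measure on a Grassmannian of nonzero proper subspaces of $\fg_1$. By Poincar\'e recurrence, each unipotent one-parameter subgroup fixes its support pointwise. Hence the support consists of ideals of $\fg_1$, which is absurd.
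\end{proof}

\subsection{Centralizers in the asymptotic cone}
Let $L\in\cL$ and $\fl=\mathrm{Lie}\,L_\infty$. Then $\fg=\fl\oplus\fl^\perp$ with respect to $B$, and $\fl$ is its own normalizer. We write $\eta=\eta^e+\eta^h+\eta^n$ for the decomposition of $\eta\in\fg$ into commuting elliptic, hyperbolic and nilpotent parts.

\begin{lemma}\label{lem:key}
Suppose that $G$ is $\Q$-simple. Let $y_i\in\gamma\cdot L_\infty$ and $T_i\to\infty$ be such that $\iota(y_i)/T_i\to\xi\neq0$. Then there is $\eta\in\fg$ such that $d\iota(\eta)$ commutes with $\xi$, and $\eta^h$ and $\eta^n$ do not both lie in $\fl$.
\end{lemma}
\begin{proof}
The kernel of the action of $\fl$ on $\fl^\perp$ is a proper ideal of $\fg$ defined over $\Q$, hence zero. So $L_\infty\to\GL(\fl^\perp)$ is proper, and $z_i:=\Ad(y_i)|_{\fl^\perp}$ tends to infinity in $\GL(\fl^\perp)$. The $z_i$ are conjugate to $\Ad(\gamma)|_{\fl^\perp}$, which does not have the eigenvalue $1$ because $I\subset L$. Put
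\[
R_i:=(1-z_i)^{-1}.
\]
These operators have a fixed characteristic polynomial. Since $z_i=1-R_i^{-1}$, we get $\norm{R_i}\to\infty$. Along a subsequence, $R_i/\norm{R_i}$ converges to a nonzero nilpotent operator $R$. As $z_i$ preserves $B$, the $B$-adjoint of $R_i$ is $(1-z_i^{-1})^{-1}=1-R_i$. Hence $R$ is skew-adjoint.

Choose $\zeta\in\fl^\perp$ such that $\eta:=R\zeta\neq0$ and $R\eta=0$. Then
\begin{equation}\label{eq:isotropic}
\eta\in\fl^\perp,\qquad B(\eta,\eta)=-B(\zeta,R\eta)=0.
\end{equation}
Put $\eta_i=R_i\zeta/\norm{R_i}$. Both $\eta_i$ and $z_i\eta_i=\eta_i-\zeta/\norm{R_i}$ converge to $\eta$. Dividing the identity
\[
\iota(y_i)\,d\iota(\eta_i)=d\iota(z_i\eta_i)\,\iota(y_i)
\]
by $T_i$ and passing to the limit, we see that $d\iota(\eta)$ commutes with $\xi$.

Suppose that $\eta^h,\eta^n\in\fl$. The three parts of $\eta$ are mutually $B$-orthogonal and $B(\eta^n,\eta^n)=0$. Moreover, $B$ is positive on nonzero hyperbolic elements and negative on nonzero elliptic ones. By (\ref{eq:isotropic}), $B(\eta^h,\eta^h)=B(\eta,\eta^h)=0$, so $\eta^h=0$. Next $B(\eta^e,\eta^e)=B(\eta,\eta)=0$, so $\eta^e=0$. Then $\eta=\eta^n\in\fl\cap\fl^\perp=0$, a contradiction.
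\end{proof}

\begin{theorem}\label{thm:nonfocusing}
For every $L\in\cL$ and every compact set $D\subset L_\infty\backslash G_\infty$,
\[
\vol\{y\in Y_T\mid p_L(y)\in D\}=o(\cV(T)).
\]
\end{theorem}
\begin{proof}
Write $G=\prod_jG_j$ with $G_j$ $\Q$-simple. Then $L=\prod_jL_j$, and $L_j\neq G_j$ for some $j$. By the condition on $\iota$, the ball $Y_T$ lies between two products of matrix norm balls in the factors, of radii $T/C$ and $CT$, when $T$ is large. By Lemma \ref{lem:positive} it suffices to treat $(G_j,L_j)$. So we assume that $G$ is $\Q$-simple.

Suppose that the assertion fails along $T_i\to\infty$. Let $m_i$ be the image of $dy/\cV(T_i)$ under
\[
Y\to\End V\times(L_\infty\backslash G_\infty),\qquad y\mapsto(\iota(y)/T_i,\ p_L(y)).
\]
It is invariant under $G_\infty$, which acts on $\End V$ by conjugation. Its mass over the ball of radius $r$ in $\End V$ tends to $r^a$. So a subsequence converges vaguely to an invariant measure $m$, which is nonzero by assumption. The projection $\bar m$ of $m$ to $\End V$ gives mass at most $r^a$ to the open ball of radius $r$. Thus $\bar m$ is locally finite and $\bar m(\{0\})=0$.

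Disintegrate $m$ over $\bar m$ into probability measures $m_\xi$ on $L_\infty\backslash G_\infty$. For each $g$ we have $m_{\xi\cdot g}=m_\xi\cdot g$ for almost all $\xi$. By Fubini's theorem, for almost every $\xi$ this identity holds for almost all $g$. For such a $\xi$ and any $s$ fixing $\xi$, choose $g$ so that the identity holds for both $g$ and $sg$. It follows that $m_\xi\cdot s=m_\xi$.

We can therefore find $(\xi,z)\in\supp m$ with $\xi\neq0$, and a probability measure $m'$ on $L_\infty\backslash G_\infty$ which is invariant under the stabilizer of $\xi$ and has $z$ in its support. After a translation, $z$ is the base point. Since $(\xi,z)\in\supp m$, there are $y_i\in Y$ with $\iota(y_i)/T_i\to\xi$ and $p_L(y_i)\to z$. Conjugating the $y_i$ by elements tending to $1$, we may assume that $y_i\in\gamma\cdot L_\infty$. Let $\eta$ be given by Lemma \ref{lem:key}. Then $\exp(\R\eta)$ preserves $m'$.

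Let $\pi\in\End\fg$ be the projection onto $\fl$ along $\fl^\perp$, and push $m'$ forward by $L_\infty g\mapsto\Ad(g)^{-1}\pi\Ad(g)$. By Poincar\'e recurrence, $\pi$ is a limit of recurrent vectors for the linear action of $\exp(\R\eta)$ on $\End\fg$. A recurrent vector is annihilated by $\eta^h$ and $\eta^n$, and hence so is $\pi$. Thus $\eta^h$ and $\eta^n$ normalize $\fl$, and so they lie in $\fl$. This contradicts the choice of $\eta$.
\end{proof}

\section{Arthur's weight and orbit counting}\label{sec:orbit}
We call a sequence $y_i\in Y$ \emph{generic} if $p_L(y_i)\to\infty$ for every $L\in\cL$.

\subsection{The size of the weight}
Let $\mathcal Q$ be the set of maximal proper $\Q$-parabolic subgroups containing $M$; it is empty if $d=0$. For $Q\in\mathcal Q$, let $M_Q\supset M$ be its Levi factor, $\bar Q$ the opposite parabolic subgroup, and $2\rho_Q\in\fa^*$ the sum of the roots in $N_Q$. Let $e_Q\in\bigwedge^{\dim N_Q}\fg$ be a rational vector representing $\mathrm{Lie}\,N_Q$. For a norm invariant under $K_\infty$, put
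\[
\ell_Q(g):=\log\frac{\norm{g^{-1}e_Q}}{\norm{e_Q}}=-2\rho_Q(H_P(g))\qquad(g\in G_\infty,\ P\subset Q).
\]
The cone of $P$-dominant forms is spanned by the $\rho_Q$ with $Q\supset P$. By (\ref{eq:support}), $\cC(g)$ is the case $s=0$ of
\[
\cC_s(g):=\{Z\in\fa\mid2\rho_Q(Z)\leq\ell_Q(g)+s\text{ for all }Q\in\mathcal Q\}.
\]
For $y=\gamma\cdot g$, the number $w_Q(y):=\ell_Q(g)+\ell_{\bar Q}(g)\geq0$ is the length of the interval $2\rho_Q(\cC(g))$. If $d>0$, put $w(y):=\min_Qw_Q(y)$.

\begin{lemma}\label{lem:polytope}
Let $d>0$ and fix $s\geq0$. Write $y=\gamma\cdot g$.
\begin{enumerate}
\item The diameter of $\cC_s(g)$ is $O(\log(2+\norm y))$.
\item $\cC(g)$ contains a ball of radius $\gg w(y)$.
\item Along a generic sequence, $w(y)\to\infty$ and $\vol\cC_s(g)/v_M(y)\to1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Up to an additive constant, $w_Q(y)=\log\norm{g^{-1}(e_Q\otimes e_{\bar Q})}$. The vector here is a regular function of $y$, so its norm is bounded by a power of $2+\norm y$. This gives (1).

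If $\lambda=\sum_{Q\supset P}2c_Q\rho_Q$ with $c_Q\geq0$, then the interval $\lambda(\cC(g))$ has length $\sum c_Qw_Q(y)$ by (\ref{eq:support}). So $\cC(g)$ has width $\gg w(y)$ in every direction, and (2) follows from John's ellipsoid theorem.

A vector fixed by a maximal torus of a reductive group has a closed orbit. This applies to $e_Q\otimes e_{\bar Q}$, whose stabilizer is $M_Q\in\cL$. Hence $w_Q$ is a proper function of $p_{M_Q}(y)$, and $w\to\infty$ along a generic sequence. Let $Z_0$ be the center of the ball in (2). Then $\ell_Q(g)-2\rho_Q(Z_0)\gg w(y)$ for all $Q$, so that
\[
\cC_s(g)-Z_0\subset\bigl(1+O(s/w(y))\bigr)(\cC(g)-Z_0).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:W}
With $a$ and $b$ as in Lemma \ref{lem:positive}, there is $c_1>0$ such that
\[
\cW(T):=\int_{Y_T}v_M(y)\,dy\sim c_1T^a(\log T)^{b+d}.
\]
\end{lemma}
\begin{proof}
We may assume $d>0$. The function $w$ is the logarithm of a semialgebraic function. The weight $v_M$ is a polynomial in the $\ell_Q(g)$, so it is constructible on $Y$, as one sees by choosing a semialgebraic section of $G_\infty\to Y$. Thus Lemma \ref{lem:constructible} applies to both functions.

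The mean of $w$ over $Y_T$ tends to infinity, by Theorem \ref{thm:nonfocusing} and Lemma \ref{lem:polytope}(3). It is $O(\log T)$ by Lemma \ref{lem:polytope}(1). Since the exponents of $\log T$ in Lemma \ref{lem:constructible} are integers, this mean is $\asymp\log T$. Now $w^d\ll v_M\ll(\log T)^d$ on $Y_T$, so Jensen's inequality gives $\cW(T)\asymp\cV(T)(\log T)^d$. This determines the exponents of $\cW$.
\end{proof}

\subsection{Result of \cite{Zha21}}
Let $\Gamma\subset G(\Q)$ be an arithmetic subgroup. Let $I^+$ be the identity component of $I_\infty$, and put $\Gamma_I=\Gamma\cap I_\infty$ and $\Gamma^+=\Gamma\cap I^+$. For $\psi\in C_c(\Gamma\backslash G_\infty)$, let $\bar\psi$ be its mean value. By an \emph{$I$-eigenvector} we mean a nonzero vector spanning an $I$-stable line.

The following theorem rests on Ratner's measure classification and on \cite{EMS}. We state it for right actions and in our situation, where $I$ is reductive and contains its centralizer. The hypothesis in \cite{Zha21} concerns observable subgroups containing a conjugate of $I$, and these are reductive by \cite[Theorem 1.8]{Zha21}.

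\begin{theorem}[{\cite[Theorems 1.3, 1.6 and 1.7]{Zha21}}]\label{thm:zhang}
There is a $\Q$-representation $W$ of $G$, with a lattice $W_\Z\subset W(\Q)$ and a norm, such that the following hold.
\begin{enumerate}
\item Every sequence in $G_\infty$ has a subsequence of the form $h_i\delta_ic_i$, where $h_i\in I^+$, $\delta_i\in\Gamma$, and $c_i$ converges.
\item Let $\delta_i\in\Gamma$, and suppose that no proper connected reductive $\Q$-subgroup of $G$ contains $\delta_i^{-1}I\delta_i$ for infinitely many $i$. Let $\epsilon>0$ be sufficiently small. Let $\sigma_i$ be the measure of the set of $h\in\Gamma^+\backslash I^+$ such that $\norm{(h\delta_i)^{-1}u}\geq\epsilon$ for all $I$-eigenvectors $u\in W_\Z$. Then
\[
\frac1{\sigma_i}\int_{\Gamma^+\backslash I^+}\psi(\Gamma h\delta_i)\,dh\longrightarrow\bar\psi\qquad\text{for all }\psi\in C_c(\Gamma\backslash G_\infty).
\]
\end{enumerate}
\end{theorem}

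The next lemma compares the region in (2) with Arthur's polytope.

\begin{lemma}\label{lem:compare}
Let $h\in I_\infty$ and $g\in G_\infty$.
\begin{enumerate}
\item For $\psi\in C_c(\Gamma\backslash G_\infty)$ there is $s\geq0$, independent of $h$ and $g$, such that $\psi(\Gamma hg)\neq0$ implies $H_M(h)\in\cC_s(g)$.
\item If $H_M(h)\in\cC(g)$, then $\norm{(hg)^{-1}u}\gg1$ for all $I$-eigenvectors $u\in W_\Z$, uniformly in $h$, $g$ and $u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The orbit $\Gamma e_Q$ consists of nonzero points of a lattice. So $\ell_Q$ is bounded below on the preimage of $\supp\psi$. It remains to note that $\ell_Q(hg)=\ell_Q(g)-2\rho_Q(H_M(h))$.

(2) Replacing $g$ by $hg$, we may assume that $h=1$ and $0\in\cC(g)$. Let $\lambda$ be the $\Q$-character by which $I$ acts on $u$. Since $0$ is in the convex hull of the $H_P(g)$, there is $P\in\mathcal P(M)$ with $\lambda(H_P(g))\leq0$. Let $M^1$ be the intersection of the kernels of the squares of the $\Q$-characters of $M$, and write $g\in nmtK_\infty$ with $n\in N_P(\R)$, $m\in M^1(\R)$ and $t\in A_\infty$. The vector $n^{-1}u-u$ lies in the sum of the $A_\infty$-weight spaces of weights other than $\lambda$, and $M$ preserves these spaces. Therefore
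\[
\norm{g^{-1}u}\gg\norm{(mt)^{-1}u}=e^{-\lambda(H_P(g))}\norm{m^{-1}u}\geq\norm{m^{-1}u}.
\]

A power of $\lambda$ extends to $M$, and $I$ contains a maximal torus of $M$. So $u$ is fixed by a maximal torus of $M^1$, and its $M^1$-orbit is closed. Fix finitely many homogeneous generators of positive degree of $\Q[W]^{M^1}$, integral on $W_\Z$. Invariants separate closed orbits, so one generator $F$ satisfies $|F(m^{-1}u)|=|F(u)|\geq1$. Hence $\norm{m^{-1}u}\gg1$.
\end{proof}

\subsection{Counting in one orbit}
For $\psi\in C_c(\Gamma\backslash G_\infty)$, put
\[
\Psi(\gamma\cdot g):=\int_{\Gamma_I\backslash I_\infty}\psi(\Gamma hg)\,dh,\qquad\omega:=\vol(A_\infty\Gamma_I\backslash I_\infty).
\]
The volume $\omega$ is finite by \cite{BHC}.

\begin{proposition}\label{prop:period}
We have $\Psi(y)\ll(\log(2+\norm y))^d$. Along a generic sequence, $\Psi(y_i)/v_M(y_i)\to\omega\bar\psi$.
\end{proposition}
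\begin{proof}
The bound follows from Lemmas \ref{lem:compare}(1) and \ref{lem:polytope}(1).

Define $\Psi^+(g)$ and $\omega^+$ by using $\Gamma^+\backslash I^+$ in place of $\Gamma_I\backslash I_\infty$. Then $\Psi(\gamma\cdot g)/\omega$ is the average of $\Psi^+(h_0g)/\omega^+$ over $h_0\in I^+\backslash I_\infty$. So it suffices to show that $\Psi^+(g_i)/v_M(g_i)\to\omega^+\bar\psi$ whenever $\gamma\cdot g_i$ is generic, and we are free to pass to subsequences. By Theorem \ref{thm:zhang}(1) and left $I^+$-invariance, we may assume that $g_i=\delta_ic_i$.

Suppose that a proper connected reductive $\Q$-subgroup $L_0$ contains $\delta_i^{-1}I\delta_i$ for infinitely many $i$. Since $\cL$ is finite, $\delta_iL_0\delta_i^{-1}$ equals a fixed $L\in\cL$ for infinitely many $i$. These $\delta_i$ lie in one coset of the normalizer of $L$, and so have finitely many images in $L_\infty\backslash G_\infty$. This contradicts genericity. Thus Theorem \ref{thm:zhang}(2) applies. As $c_i$ converges, it gives $\Psi^+(g_i)/\sigma_i\to\bar\psi$ for every $\psi$.

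For small $\epsilon$, Lemma \ref{lem:compare}(2) gives $\sigma_i\geq\omega^+v_M(g_i)$. For the reverse inequality, take a test function with $0\leq\psi\leq1$. By Lemmas \ref{lem:compare}(1) and \ref{lem:polytope}(3),
\[
(\bar\psi+o(1))\,\sigma_i=\Psi^+(g_i)\leq\omega^+\vol\cC_s(g_i)=(1+o(1))\,\omega^+v_M(g_i).
\]
Since $\bar\psi$ can be arbitrarily close to $1$, we conclude that $\sigma_i/v_M(g_i)\to\omega^+$. When $d=0$ all the polytopes have volume one, and Lemma \ref{lem:polytope} is not needed.
\end{proof}

\begin{proposition}\label{prop:orbit}
For every $g\in G_\infty$,
\[
F_T(g):=|\{x\in\gamma\cdot\Gamma\mid\norm{x\cdot g}\leq T\}|\sim\frac{\vol(A_\infty\Gamma_I\backslash I_\infty)}{\vol(\Gamma\backslash G_\infty)}\,\cW(T).
\]
\end{proposition}
\begin{proof}
Unfolding gives $\int_{\Gamma\backslash G_\infty}F_T\psi=\int_{Y_T}\Psi(y)\,dy$. Let $\epsilon>0$. By Proposition \ref{prop:period}, there are compact sets $D_L$ such that $|\Psi-\omega\bar\psi v_M|\leq\epsilon v_M$ outside $\bigcup_{L\in\cL}p_L^{-1}(D_L)$. The intersection of this union with $Y_T$ has volume $o(\cV(T))$ by Theorem \ref{thm:nonfocusing}, and both $\Psi$ and $v_M$ are $O((\log T)^d)$ on it. By Lemma \ref{lem:W},
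\[
\frac1{\cW(T)}\int_{\Gamma\backslash G_\infty}F_T\psi\longrightarrow\omega\bar\psi .
\]
For $c$ close to $1$ we have $F_{T/(1+\epsilon)}(gc)\leq F_T(g)\leq F_{(1+\epsilon)T}(gc)$ for all $T$. Integrate against a function $\psi\geq0$ of integral one supported near $\Gamma g$. Since $\cW((1+\epsilon)T)/\cW(T)\to(1+\epsilon)^a$, the result follows on letting $\epsilon\to0$.
\end{proof}

For $d=0$, this is the equidistribution property assumed in \cite{BR,WX,Lee}.

\section{Main Result}\label{sec:main}
We return to a general number field $k$. Let $\mathcal O_{\gamma}(f^\infty)$ be the integral of $f^\infty$ over $\gamma\cdot G(\A_k^\infty)$. We first prove the asymptotic formula for each rational class separately.

\begin{theorem}\label{thm:main}
If $f^\infty$ does not vanish identically on $\gamma\cdot G(k)$, then
\[
\sum_{x\in\gamma\cdot G(k)}f_T(x)\ \sim\ \tau(G_\gamma)\,\mathcal O_\gamma(f^\infty)\,\cW(T)\ \sim\ \tau(G_\gamma)J_M(\gamma,f_T).
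\]
Otherwise all three expressions are zero.
\end{theorem}
\begin{proof}
Let $U\subset G(\A_k^\infty)$ be a compact open subgroup under which $f^\infty$ is invariant, and put $\Gamma=G(k)\cap U$. By strong approximation \cite[Theorem 7.12]{PR}, $G(\A_k^\infty)=G(k)U$. This proves the last assertion. It also gives $\vol(\Gamma\backslash G_\infty)\vol(U)=\tau(G)=1$ and
\[
I(k)\backslash G(k)/\Gamma=I(k)\backslash G(\A_k^\infty)/U .
\]

The points of $X(k)\cap\supp f^\infty$ have bounded denominators and $X$ is a closed orbit. So these points form finitely many $\Gamma$-orbits \cite[Theorem 6.9]{BHC}. We count the points of the orbit $\gamma\cdot\delta\Gamma$ by applying Proposition \ref{prop:orbit} to the group $\delta\Gamma\delta^{-1}$ and to $g=\delta$. This yields
\[
\sum_{x\in\gamma\cdot G(k)}f_T(x)\sim\cW(T)\sum_{\delta}f^\infty(\gamma\cdot\delta)\vol\bigl(A_\infty(I(k)\cap\delta U\delta^{-1})\backslash I_\infty\bigr)\vol(U),
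\]
where $\delta$ runs over $I(k)\backslash G(k)/\Gamma$. The sum over $\delta$ equals
\[
\int_{A_\infty I(k)\backslash(I_\infty\times G(\A_k^\infty))}f^\infty(\gamma\cdot g)\,dh\,dg=\tau(I)\,\mathcal O_\gamma(f^\infty).
\]

For the second equivalence, let $g=(g_\infty,g^\infty)$ satisfy $f_T(\gamma\cdot g)\neq0$. The differences $H_P(g^\infty)-H_{P'}(g^\infty)$ are continuous functions on $X(\A_k^\infty)$, so they are bounded on $\supp f^\infty$. Hence $\cC(g)$ is at bounded Hausdorff distance from a translate of $\cC(g_\infty)$. By Lemma \ref{lem:polytope}(1), $v_M(g)=v_M(g_\infty)+O((\log T)^{d-1})$. Therefore
\[
J_M(\gamma,f_T)=\mathcal O_\gamma(f^\infty)\cW(T)+O(\cV(T)(\log T)^{d-1}),
\]
and the error is $o(\cW(T))$ by Lemma \ref{lem:W}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:main} and of the asymptotic in Theorem \ref{intro:growth}]
Only finitely many $G(k)$-classes in $X(k)$ meet $\supp f^\infty$. Apply Theorem \ref{thm:main} to the representatives $\gamma'$ chosen in Section \ref{sec:weights} and add the results. The equality in (\ref{eq:main}) is Lemma \ref{lem:prestab} with $\phi=f_Tv_M$. The order of growth follows from Lemmas \ref{lem:positive} and \ref{lem:W}.
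\end{proof}

\begin{remark}
By Theorem \ref{thm:main} and Lemma \ref{lem:prestab}, (\ref{eq:main}) remains true with $v_M(x)$ replaced by $v_M(x_\infty)$. For factorizable $f^\infty$, each $\kappa$-term is then an archimedean weighted integral times a product of unweighted local $\kappa$-orbital integrals.
\end{remark}

We now show that some restriction on the norm is necessary.

\begin{proposition}\label{prop:examples}
Let $k=\Q$, let $\gamma_1,\gamma_2\in\SL_2(\Z)$ have traces $3$ and $4$, and let $\gamma=(\gamma_1,\gamma_2)\in\SL_2\times\SL_2\subset\Sp_4$. In each of the following cases $\gamma$ is elliptic regular, and the asymptotic (\ref{eq:main}) is false for some integral model of $X$.
\begin{enumerate}
\item $G=\SL_2\times\SL_2$, and $\norm x$ is the maximum norm of $x_1\otimes x_2\otimes x_2$.
\item $G=\Sp_4$, and $\norm x$ is the maximum norm for the closed immersion $x\mapsto(x,\,x\otimes\pi(x)^{\otimes m})$, where $\pi(x)=x+x^{-1}-3$ and $m$ is sufficiently large.
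\end{enumerate}
\end{proposition}
\begin{proof}
The centralizer is a product of two norm one tori of real quadratic fields. It is anisotropic over $\Q$ and split over $\R$, so $X(\R)$ is a single orbit. Write $|\cdot|$ for the maximum norm of a matrix. In a hyperbolic class of $\SL_2(\R)$, the set $|x|\leq R$ has volume $O(R)$ for all $R>0$, and volume $\asymp R$ for large $R$. Let $q$ be a large power of $2$. The implied constants below do not depend on $q$.

(1) The ball has volume $\ll T\int|x_2|^{-2}dx_2\ll T$. Take the model given by the congruence $x_2\equiv\gamma_2\pmod q$ on integral matrices. Then $\int f^\infty\ll q^{-2}$, so the right side of (\ref{eq:main}) is $O(q^{-2}T)$. But by Proposition \ref{prop:orbit} for $\SL_2$, there are $\gg T$ points with $x_2=\gamma_2$.

(2) Let $L=\SL_2\times\SL_2$. The matrix $\pi(\gamma)$ is the projection onto the second plane, so $\pi$ identifies $L_\infty\backslash G_\infty$ with a closed set of projections. By the {\L}ojasiewicz inequality, each such projection $\pi$ has a representative $g$ with $|g^{\pm1}|\ll|\pi|^C$. Since $\norm x\asymp|x||\pi(x)|^m$, the fiber of the ball over $\pi$ has volume $\ll(T|\pi|^{2C-m})^2$. Large negative powers of $|\pi|$ are integrable on $L_\infty\backslash G_\infty$. So for large $m$ the ball has volume $O(T^2)$.

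Take the model given by $x\equiv\gamma\pmod q$. Since $\dim X=8$, the right side of (\ref{eq:main}) is $O(q^{-8}T^2)$. On the other hand, the principal congruence subgroup of level $q$ in $L(\Z)$ has index at most $q^6$. By Proposition \ref{prop:orbit} for $L$, the orbit of $\gamma$ under this subgroup has $\gg q^{-6}T^2$ points in the ball for large $T$.
\end{proof}

\section{Application: regular classes}\label{sec:application}
\subsection{The growth exponent}
The following theorem completes the proof of Theorem \ref{intro:growth}.

\begin{theorem}\label{thm:exponent}
If $\gamma$ is regular, then $\cV(T)=T^{a_\iota+o(1)}$.
\end{theorem}

In this section, parabolic subgroups are those of the real group $G_\infty$. Let $G_\infty=K_\infty\exp(\fa_0)N_0$ be an Iwasawa decomposition, $P_0\supset N_0$ the minimal parabolic subgroup, and $\mu:G_\infty\to\fa_0$ the Cartan projection. By Lemma \ref{lem:constructible}, we may use an operator norm on $\End V$ for which $\log\norm x=\max_\lambda\lambda(\mu(x))$, where $\lambda$ runs over the weights of $\iota$.

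For a standard parabolic subgroup $P'=M'N'$ with modular character $\delta_{P'}$, put
\[
\Phi^{P'}_T(m):=\delta_{P'}(m)^{1/2}\vol\{n\in N'\mid\norm{mn}\leq T\}\qquad(m\in M').
\]
This function is bi-invariant under $K'=K_\infty\cap M'$. It vanishes unless $\norm m\leq T$, since $\iota(m)$ is the block diagonal part of $\iota(mn)$. For each compact subset of $M'$ there is $C$ such that
\begin{equation}\label{eq:slow}
\Phi^{P'}_T(m)\leq C\,\Phi^{P'}_{CT}(c_1mc_2)\quad\text{for $c_1,c_2$ in that subset}.
\end{equation}
Let $\rho'$ be the analogue of $\rho$ for $M'$. For $Z\in\fa_0$ we have
\begin{equation}\label{eq:transitive}
\Phi_T(Z):=\Phi_T^{P_0}(e^Z)=e^{\rho'(Z)}\int_{N_0\cap M'}\Phi^{P'}_T(e^Zn)\,dn .
\end{equation}

\begin{lemma}\label{lem:abel}
We have $\Phi_T(0)\geq T^{a_\iota-o(1)}$.
\end{lemma}
\begin{proof}
Let $\alpha$ be a simple root and $\mathrm{pr}_\alpha$ the orthogonal projection of $\fa_0$ onto $\ker\alpha$. We claim that
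\begin{equation}\label{eq:project}
\Phi_T(Z)\leq C\,\Phi_{CT}(\mathrm{pr}_\alpha Z).
\end{equation}
Let $P'$ be the parabolic subgroup of semisimple real rank one attached to $\alpha$. Write $Z=\mathrm{pr}_\alpha Z+tZ_\alpha$ with $Z_\alpha\perp\ker\alpha$ and $\alpha(Z_\alpha)=1$. Define $\varphi_T(\cosh^2r)=\Phi_T^{P'}(\exp(\mathrm{pr}_\alpha Z+rZ_\alpha))$. The formula for the Abel transform in rank one \cite[Section 5]{Koo} turns (\ref{eq:transitive}) into
\[
\Phi_T(Z)=c\int_{\R^{m_\alpha}\times\R^{m_{2\alpha}}}\varphi_T\bigl((\cosh t+|u|^2)^2+|v|^2\bigr)\,du\,dv,
\]
where $m_\alpha$ and $m_{2\alpha}$ are the root multiplicities. Put $R=(1+|u|^2)^2+|v|^2$. The argument of $\varphi_T$ is $\asymp R+\cosh^2t$, and (\ref{eq:slow}) gives $\varphi_T(x)\ll\varphi_{CT}(x')$ when $x\asymp x'$. So the region $R\geq\cosh^2t$ contributes $\ll\int\varphi_{CT}(R)\,du\,dv$. The remaining region has volume at most a constant times that of the shell $\cosh^2t\leq R\leq2\cosh^2t$. The integrand on it is bounded by a constant times each value of $\varphi_{CT}(R)$ on the shell. This proves (\ref{eq:project}).

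Choose $Z_0$ with $\norm{e^{Z_0}}\leq T$ and $\rho(Z_0)=a_\iota\log T$. Taking $n$ near $1$ shows that $\Phi_{2T}(Z_0)\gg T^{a_\iota}$. The product of all the $\mathrm{pr}_\alpha$ has operator norm $\theta<1$, because their ranges have trivial intersection. Applying this product $j$ times, we obtain $Z_j$ with $|Z_j|\ll\theta^j\log T$ and $\Phi_{C_jT}(Z_j)\gg_jT^{a_\iota}$. It follows that $\Phi_{T'}(0)\gg_jT^{a_\iota-O(\theta^j)}$ for $T'=C_jT^{1+O(\theta^j)}$. Since $j$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Harish-Chandra's spherical function satisfies $\Xi(x)\gg e^{-\rho(\mu(x))}$. For large $r$, the function $\Xi(x)(1+|\mu(x)|)^{-r}$ is integrable over $N_0$ and over any regular semisimple class \cite[Sections 4.5 and 7.4]{Wal}. Hence, in $N_0$ or in such a class,
\begin{equation}\label{eq:HC}
\vol\{x\mid|\mu(x)-\nu|\leq1\}\ll e^{\rho(\nu)}(1+|\nu|)^r .
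\end{equation}
As $\rho(\mu(x))\leq a_\iota\log\norm x$, this gives $\cV(T)\leq T^{a_\iota+o(1)}$.

For the lower bound, conjugate $\gamma$ in $G_\infty$ into a standard Levi subgroup $M'$ such that its centralizer is compact modulo the split component $A'$ of $M'$. Parabolic descent gives
\begin{equation}\label{eq:descent}
\cV(T)=c\int_{A'\backslash M'}\Phi_T^{P'}(m^{-1}\gamma m)\,dm .
\end{equation}
Let $\fa'$ be the intersection of $\fa_0$ with the derived algebra of $M'$. Divide the integral (\ref{eq:transitive}) for $Z=0$ into $(\log T)^{O(1)}$ pieces according to the Cartan projection of $n$ in $M'$. By Lemma \ref{lem:abel}, (\ref{eq:slow}), and (\ref{eq:HC}) for $M'$, there is an $M'$-dominant $\nu\in\fa'$ with
\begin{equation}\label{eq:nu}
e^{\rho'(\nu)}\Phi^{P'}_{CT}(e^\nu)\geq T^{a_\iota-o(1)} .
\end{equation}

The derived group of $M'$ has a compact Cartan subgroup, so its Cartan involution is inner. Hence the longest element $w_0$ of the restricted Weyl group of $M'$ acts as $-1$ on $\fa'$. Put $P_0'=P_0\cap M'$. The condition $m^{-1}\gamma m\in P_0'w_0P_0'$ defines a Zariski open subset of the flag variety $M'/P_0'$. This subset is nonempty over $\mathbb C$. Indeed, for opposite Borel subgroups $B^\pm$, the regular class of $\gamma$ contains a coset $tN^-$, where $t\in B^+\cap B^-$ and $N^-$ is the unipotent radical of $B^-$; and $N^-$ meets the open double coset of $B^+$. The real points of the flag variety are Zariski dense and form one $K'$-orbit. So, for $k_1$ in a subset of $K'$ of positive measure, $k_1^{-1}\gamma k_1=p_1w_0p_2$ with $p_1,p_2$ in a fixed compact subset of $P_0'$.

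Let $m=k_1e^Zk_2$ with such a $k_1$, with $k_2\in K'$, and with $Z-\nu/2$ in a fixed closed ball inside the open positive chamber of $\fa'$. These $m$ fill a set of measure $\gg e^{\rho'(\nu)}$, and
\[
m^{-1}\gamma m=k_2^{-1}(e^{-Z}p_1e^Z)\,w_0e^{2Z}\,(e^{-Z}p_2e^Z)k_2 .
\]
The factors in parentheses are bounded, because $Z$ is dominant. Thus $m^{-1}\gamma m=c_1e^\nu c_2$ with $c_1,c_2$ bounded. Now (\ref{eq:slow}), (\ref{eq:descent}) and (\ref{eq:nu}) give $\cV(C'T)\geq T^{a_\iota-o(1)}$.
\end{proof}

\subsection{$\Sp_{2n}$-homogeneous space}\label{sec:sp}
\begin{proof}[Proof of Theorem \ref{intro:sp}]
The symplectic matrices with characteristic polynomial $\chi$ form one regular semisimple class $X$. The centralizer is the torus $\{z\mid z\bar z=1\}$ attached to the algebra $\Q[t]/(\chi)$ with the involution $\bar t=t^{-1}$, and its split rank is $d$. For the standard representation, $a_\iota=n+(n-1)+\cdots+1$. So the first assertion follows from Theorem \ref{intro:growth}.

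Suppose that all roots of $\chi$ are real. Then $X(\R)$ is one orbit and $P'=P_0$ in (\ref{eq:descent}). By (\ref{eq:slow}), it suffices to find the order of $\Phi_T(0)$. The group $N_0$ consists of the matrices
\[
\begin{pmatrix}U&US\\0&{}^tU^{-1}\end{pmatrix}
\]
with $U$ upper unitriangular and $S$ symmetric, and $dU\,dS$ is a Haar measure. Let $s_1\geq\cdots\geq s_n$ be the singular values of $U$. After an orthogonal conjugation of $S$, the condition $\norm{US}\ll T$ reads $|S_{ij}|\ll T/s_i$ for $i\leq j$. Since $\prod_is_i^{n+1-i}=\prod_{j=1}^{n-1}\norm{\wedge^jU}$, we are reduced to proving that
\begin{equation}\label{eq:logs}
\int_{\norm{U^{\pm1}}\leq T}\frac{dU}{\prod_{j=1}^{n-1}\norm{\wedge^jU}}\asymp(\log T)^{\frac{n(n-1)}2}.
\end{equation}

For $1\leq i<j\leq n$, let $D_{ij}$ be the minor of $U$ with rows $1,\dots,i$ and columns $j-i+1,\dots,j$, and put $D_{0j}=1$. The minor $D_{ij}$ involves only the entries $U_{i'j'}$ with $i'\leq i$ and $j'\leq j$. It is affine in $U_{ij}$, with coefficient $D_{i-1,j-1}$. So the $D_{ij}$ are coordinates where they are all nonzero, and
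\[
\frac{dU}{\prod_{i<n}|D_{in}|}=\prod_{i<j}\frac{dD_{ij}}{|D_{ij}|}.
\]
We have $\norm{\wedge^iU}\geq|D_{in}|$ and $|D_{ij}|\leq T^n$. Hence the region where all $|D_{ij}|\geq T^{-C}$ contributes $O((\log T)^{n(n-1)/2})$. For large $C$, the complement has measure $O(1)$ by the sublevel set estimate for polynomials, and the integrand is at most $1$. This proves the upper bound in (\ref{eq:logs}).

For the lower bound, take $U_{ij}=T^{c_{ij}}$ with $|c_{ij}-\epsilon\sqrt{j-i}|\leq\epsilon'$ for $i<j$. Here $\epsilon>0$ is small, so that $\norm{U^{\pm1}}\leq T$ for large $T$, and $\epsilon'>0$ is much smaller. A monomial $\prod_{r=1}^jU_{i_rl_r}$ in a $j\times j$ minor has $\sum_r(l_r-i_r)\leq j(n-j)$. By concavity, $\sum_r\sqrt{l_r-i_r}\leq j\sqrt{n-j}$, with equality only for the monomial $\prod_{r=1}^jU_{r,n-j+r}$. So this monomial dominates $\norm{\wedge^jU}$. It follows that $\prod_j\norm{\wedge^jU}\ll\prod_{i<j}U_{ij}$ on our region, whose contribution is therefore $\gg(\log T)^{n(n-1)/2}$.
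\end{proof}

\end{document}
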